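\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\bU}{\bar U}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cc}{\mathsf c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Riemann solutions under large periodic perturbations]{Asymptotic stability of Riemann solutions under large periodic perturbations for the 1-D isentropic Euler equations}
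\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded entropy solutions of the inviscid isentropic Euler equations whose data are periodic perturbations of Riemann data. The waves and the perturbations may be arbitrarily large, and the perturbed solution may contain vacuum. We prove convergence to the Riemann solution, with shifted shocks, in $L^2(-Mt,Mt)$ for every $M$. For two shocks the distance is $O(t^{-1/2})$, which corresponds to an amplitude $t^{-1}$, and the shifts converge to limits that we identify. The results are unconditional for $5/3\le\gamma\le3$, and for all $\gamma>1$ if the Riemann solution has no shock. In the other cases we assume that the solution has traces on Lipschitz curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the isentropic Euler equations for $U=(\rho,m)$, $m=\rho u$,
\begin{equation}\label{eq}
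\partial_tU+\partial_xf(U)=0,\qquad f(U)=\Big(m,\frac{m^2}{\rho}+p\Big),\qquad p=\frac{\rho^\gamma}{\gamma},\quad\gamma>1,
\end{equation}
with initial data $U_0$ of bounded density and velocity such that
\begin{equation}\label{ic}
U_0(x)=\begin{cases}U_{l0}(x)&\text{if }x<-R_0,\\ U_{r0}(x)&\text{if }x>R_0.\end{cases}
\end{equation}
Here $U_{l0}$ and $U_{r0}$ are periodic, possibly with different periods, and their averages are $\bU_l$ and $\bU_r$. We ask whether $U$ approaches the Riemann solution with end states $\bU_l,\bU_r$.

For a convex scalar law, Xin, Yuan and Yuan \cite{XYY} proved that shocks and rarefaction waves are stable under every bounded periodic perturbation, with the rate $t^{-1}$. Different perturbations at the two infinities were treated in \cite{YY}. These proofs use the divides of scalar equations. The later results for systems, such as \cite{HY}, concern viscous equations and small smooth perturbations.

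For inviscid systems, the classical theory of large time behavior requires small data. Glimm and Lax \cite{GL} proved that small periodic solutions of $2\times2$ systems decay like $t^{-1}$, and Liu \cite{Liu} proved convergence to the Riemann solution for data of small total variation. Large solutions of \eqref{eq} exist by compensated compactness \cite{Di83,LPT,LPS}, but much less is known about them. Chen and Frid \cite{CF1} showed that periodic ones decay, without a rate. Under integrable perturbations, convergence in the self-similar variable $x/t$ is known for rarefaction waves \cite{Ch}, and in the presence of shocks for classes of locally $BV$ solutions \cite{CF2,CFL}. The relative entropy method with shifts \cite{LV,KV,Kr} bounds the $L^2$ distance to a Riemann solution by the initial distance, under a strong trace assumption. It gives no decay, and for \eqref{ic} the initial distance is infinite.

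We prove that the $L^2$ distance over the whole interval $|x|<Mt$ tends to zero, without division by the length of the interval. This holds for every Riemann solution without vacuum, and nothing is assumed to be small (Theorem \ref{T1}). To our knowledge this is new even for compactly supported perturbations. For two shocks we recover the scalar rate in a mean square sense and compute the limiting shifts (Theorem \ref{T2}). We also compute the shift of a single shock (Theorem \ref{T3}).

The main tool is a sum of determinants of entropy pairs which controls $|U-\bU|^4$ on the whole state space, vacuum included. It yields a space-time $L^4$ estimate in the presence of large waves. Linear transport then confines the perturbation to a distance $O(t^{2/3})$ from the waves, and the $L^4$ estimate, improved by a sign at this critical scale, shows that it cannot survive there. For two shocks we use instead convex entropies whose generators vary with $(x,t)$.

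Several ideas come from earlier work. Relative entropy is due to Dafermos and DiPerna \cite{Da,Di79}. Shifts, and the computation along the shock curve in Lemma \ref{hug}, follow \cite{Di79,LV,KV}. Quartic determinants near a constant state appear in \cite{Di85}, and the interplay between an entropy and the potential of a scalar solution in \cite{DOW}. Lemma \ref{int} is the interaction identity of Varadhan, as used in \cite{GP}. A dispersive estimate for strictly hyperbolic $2\times2$ systems was obtained in \cite{T1}.

\section{Statement of main results}

Put
\[
\theta=\frac{\gamma-1}2,\qquad \alpha=\frac{1-\theta}{2\theta},\qquad r=\frac{\rho^\theta}\theta,\qquad z=u-r,\qquad w=u+r .
\]
The characteristic speeds are $\lambda_1=u-\rho^\theta$ and $\lambda_2=u+\rho^\theta$. The weak entropy pair with generator $\psi\in C^2(\R)$ is
\begin{equation}\label{pair}
\be_\psi=(\eta_\psi,q_\psi)=\int\psi(\xi)\big(1,\theta\xi+(1-\theta)u\big)\chi(\xi)\,d\xi,\qquad
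\chi=c_\alpha\big((w-\xi)(\xi-z)\big)_+^\alpha,
\end{equation}
where $c_\alpha$ is fixed by $\int\chi=\rho$; see \cite{LPT}. We write $\dv(\eta,q)=\partial_t\eta+\partial_xq$.

\begin{Def}
An \emph{entropy solution} is a weak solution, weakly continuous in $t$, with values in some set $\K=\{0\le\rho\le K_0,\ |m|\le K_0\rho\}$, such that $\dv\be_\psi(U)\le0$ in $t>0$ for all convex $\psi$.

It is \emph{periodic in the far field} if, for some $M_0$, it equals $U_l$ in $x<-R_0-M_0t$ and $U_r$ in $x>R_0+M_0t$, where $U_l,U_r$ are space-periodic entropy solutions with data $U_{l0},U_{r0}$.

It \emph{has traces} if for every Lipschitz curve $X$ there are functions $U_\pm(t)$ with
\[
\lim_{\e\to0}\frac1\e\int_0^\e\!\!\int_{t_1}^{t_2}|U(X(t)\pm y,t)-U_\pm(t)|\,dt\,dy=0\qquad(0<t_1<t_2).
\]
\end{Def}

\begin{Rem}\label{exist}
All data \eqref{ic} have an entropy solution which is periodic in the far field. Add $\e\partial_x^2U$ to \eqref{eq}, add $\e$ to the initial density, and mollify the data at scale $\e$. Do the same for $U_{l0}$ and $U_{r0}$. By \cite{Di83,LPT,LPS} the three viscous solutions stay in a set $\K$ and converge a.e.\ along a subsequence to entropy solutions. Since $f$ is Lipschitz on $\K$, Duhamel's formula and Gronwall's inequality give $|U^\e-U_l^\e|\le Ce^{(x+R_0+Ct)/\e}$, and similarly on the right.
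\end{Rem}

We need two auxiliary facts, which are proved in the appendices. Brackets $\av\cdot$ denote the average over a period.

\begin{Prop}\label{per}
Let $\gamma>1$. A space-periodic entropy solution whose average $\bU$ has positive density satisfies $\av{|U(\cdot,t)-\bU|^2}\le C(1+t)^{-2}$.
\end{Prop}

\begin{Prop}\label{tr}
If $5/3\le\gamma\le3$, every entropy solution has traces.
\end{Prop}

Traces for $\gamma=3$ are due to Golding \cite{Go}. For any $\gamma$, locally $BV$ solutions have traces. By Talamini's theorem \cite{T2}, so do solutions which take values in a compact $(w,z)$-rectangle away from vacuum and dissipate all convex entropies there.

Let $U^R(x/t)$ be the Riemann solution, with constant states $\bU_l,\bU_m,\bU_r$. Its $i$-th wave is either a shock of speed $s_i$ or a rarefaction wave. A wave of zero strength counts as a rarefaction wave. Given curves $X_i(t)=s_it+o(t)$, let $U^X(x,t)$ be the function obtained from $U^R$, for large $t$, by moving each shock from $s_it$ to $X_i(t)$. The main results are the following.

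\begin{Thm}\label{T1}
Suppose that $U^R$ has no vacuum, and let $U$ be any entropy solution of \eqref{eq}, \eqref{ic} which is periodic in the far field. If $U^R$ contains a shock, suppose that $5/3\le\gamma\le3$ or that $U$ has traces. Then for each shock of $U^R$ there is a Lipschitz curve $X_i$, with traces $U_{i\pm}$, such that
\begin{equation}\label{m1}
\int_0^\infty\Big(|X_i'-s_i|^2+\sum_\pm|U_{i\pm}-U^R(s_i\pm)|^2\Big)dt<\infty,
\end{equation}
and for every $M>0$
\begin{equation}\label{m2}
\lim_{t\to\infty}\int_{-Mt}^{Mt}|U(x,t)-U^X(x,t)|^2\,dx=0 .
\end{equation}
\end{Thm}

To describe the shifts, define the vector
\begin{equation}\label{P}
P_l=\lim_{L\to\infty}\frac1L\int_{-L}^0\int_0^x(U_0(y)-\bU_l)\,dy\,dx-\int_0^\infty\big(\av{f(U_l)}-f(\bU_l)\big)dt .
\end{equation}
Define $P_r$ in the same way, with $\int_0^L$ in place of $\int_{-L}^0$. The time integrals converge by Proposition \ref{per}.

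\begin{Thm}\label{T2}
In Theorem \ref{T1}, let $U^R$ consist of two shocks, and define $d_1,d_2$ by
\[
P_r-P_l=d_1(\bU_l-\bU_m)+d_2(\bU_m-\bU_r).
\]
Then, for every $M$ and all large $t$,
\begin{gather}
\int_{-Mt}^{Mt}|U(x,t)-U^X(x,t)|^2\,dx\le\frac Ct,\label{m3}\\
\frac1t\int_t^{2t}|X_i(\tau)-s_i\tau-d_i|\,d\tau+|X_i(t)-s_it-d_i|^3\le\frac{C\log t}t .\label{m4}
\end{gather}
\end{Thm}

\begin{Thm}\label{T3}
In Theorem \ref{T1}, let $U^R$ be a single $1$-shock. Let $d_1$ be the number for which $P_r-P_l-d_1(\bU_l-\bU_r)$ is parallel to $(1,\lambda_2(\bU_r))$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T|X_1(t)-s_1t-d_1|\,dt=0 .
\]
The symmetric statement holds for a $2$-shock.
\end{Thm}

\begin{Rem}
By \eqref{m1}, $U$ jumps across $X_i$ outside a set of times of finite measure. By \eqref{m2} and Proposition \ref{per}, $U-U^X\to0$ in $L^2(x,x+1)$ uniformly in $x\in\R$. The bound \eqref{m3} is what a perturbation of amplitude $t^{-1}$ contributes on an interval of length $2Mt$. We obtain no rate in \eqref{m2} for the other wave patterns, and no limit for the shift of a shock accompanied by a nontrivial rarefaction wave.
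\end{Rem}

Section 3 constructs the determinant, and Section 4 the shock curves. Theorem \ref{T1} is proved in Section 5, and Theorems \ref{T2} and \ref{T3} in Section 6. We write $A\lesssim B$ for $A\le CB$, where constants may depend on the solution but not on time. We take $K_0$ so large that the states of $U^R$ are interior to $\K$. Times are taken outside a null set. The final estimates extend to all times by weak continuity.

\section{Preliminary: determinants of entropy pairs}

Let $\be_0$ be the pair generated by $\xi^2/2$, which is the mechanical energy, and put $\mu=-\dv\be_0(U)$. By \cite{LPT}, $\dv\be_\psi(U)$ is the integral in $\xi$ of $-\psi''$ against a nonnegative measure in $(x,t,\xi)$ with marginal $\mu$. In particular $|\dv\be_\psi(U)|\lesssim\mu$, and we may use generators depending on $(x,t)$.

Fix $\bU$ with $\bar\rho>0$, and put $W=U-\bU$ and $\bar\lambda_i=\lambda_i(\bU)$. The \emph{relative pair} is
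\[
\be_\psi(U|\bU)=\be_\psi(U)-\be_\psi(\bU)-\big(\nabla\eta_\psi(\bU)\cdot W,\ \nabla\eta_\psi(\bU)\cdot(f(U)-f(\bU))\big).
\]
The left eigenvectors $l_1=(-\bar\lambda_2,1)$ and $l_2=(-\bar\lambda_1,1)$ give the \emph{linear pairs}
\[
\bZ_i=\big(l_i\cdot W,\ l_i\cdot(f(U)-f(\bU))\big)=(Z_i,\ \bar\lambda_iZ_i+N),
\]
where
\begin{equation}\label{N}
N=\rho(u-\bar u)^2+p-\bar p-p'(\bar\rho)(\rho-\bar\rho)=n(Z_1^2+Z_2^2)+n'Z_1Z_2+O(|W|^3)
\end{equation}
and $n=(1+\theta)/(4\bar\rho)$. On $\K$, both $N$ and $\eta_0(U|\bU)$ are comparable to $|W|^2$.

Some computations are easier with $v=1/\rho$ and $\cc=\rho^{1+\theta}$, for which $dp=-\cc^2dv$ and $dr=-\cc\,dv$. A pair $(\eta,q)$ corresponds to the pair $(\eta/\rho,q-u\eta)$ of the Lagrangian system $v_t=u_y$, $u_t=-p_y$, and relative pairs correspond to relative pairs. Thus
\begin{equation}\label{en}
\begin{gathered}
\eta_0(U|\bU)=\rho\big(\tfrac12(u-\bar u)^2+e\big),\qquad e=\int_{\bar v}^v(\bar p-p)\,dv,\\
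q_0(U|\bU)=u\,\eta_0(U|\bU)+(u-\bar u)(p-\bar p).
\end{gathered}
\end{equation}
Also $\eta_\psi/\rho=\int\psi(u+rs)\,d\pi(s)$, where $\pi$ is the probability measure proportional to $(1-s^2)_+^\alpha ds$. This function solves $\partial_v^2=\cc^2\partial_u^2$, so its Hessian in $(v,u)$ is $2\rho(A_1dz^2+A_2dw^2)$ with
\begin{equation}\label{A}
A_{1}=\frac1{4\rho}\int\psi''(u+rs)(1-s)\,d\pi,\qquad A_{2}=\frac1{4\rho}\int\psi''(u+rs)(1+s)\,d\pi .
\end{equation}
For $\psi\in C^3$ it follows that, on $\K$,
\begin{equation}\label{quad}
\be_\psi(U|\bU)=\sum_iA_i(\bU)Z_i^2\,(1,\bar\lambda_i)+O(|W|^3).
\end{equation}
Let $\Delta(\bU)$ be the compact set formed by the vacuum and the states with $\bar z\le z\le w\le\bar w$. Put $(a,a')\wedge(b,b')=ab'-a'b$. By \eqref{pair},
\begin{equation}\label{wedge}
\be_\psi\wedge\be_\varphi=\theta\iint_{\xi<\xi'}(\xi'-\xi)\big(\psi(\xi)\varphi(\xi')-\psi(\xi')\varphi(\xi)\big)\chi(\xi)\chi(\xi')\,d\xi\,d\xi' .
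\end{equation}

\begin{Lem}\label{int}
For a bounded field $\ba=(a,a')$ on $\R\times(S,T)$, let $\|\ba\|$ be the sum of $\sup_t\|a(\cdot,t)\|_{L^1}$ and the total variation of the measure $\dv\ba$. If $\ba,\bb$ have bounded support, then $|\iint\ba\wedge\bb|\lesssim\|\ba\|\|\bb\|$. If they are periodic and the norms are taken over a period, then
\[
\Big|\int_S^T\big(\av{\ba\wedge\bb}-\av\ba\wedge\av\bb\big)dt\Big|\lesssim\|\ba\|\|\bb\| .
\]
\end{Lem}

\begin{proof}
By mollification we may assume smoothness. With $A=\int_{-\infty}^xa$,
\[
\frac d{dt}\int Ab=\int\ba\wedge\bb+\int b\int_{-\infty}^x\dv\ba+\int A\dv\bb .
\]
Integrate in time. In the periodic case use the primitive of $a-\av a$ with mean zero.
\end{proof}

\begin{Prop}\label{det}
There are finitely many relative pairs $\bg_1,\bg_2,\ba_k,\bb_k$ with smooth generators such that
\begin{equation}\label{B}
B:=\bZ_1\wedge\bg_1+\bZ_2\wedge\bg_2+\sum_k\ba_k\wedge\bb_k\ge c|W|^4\quad\text{on }\K,\qquad c>0.
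\end{equation}
Moreover, for some $\kappa_1,\kappa_2>0$,
\begin{equation}\label{g}
\bg_i=\kappa_iZ_i^2(1,\bar\lambda_i)+O(|W|^3),\qquad \sum_k\ba_k\wedge\bb_k=n(\kappa_1+\kappa_2)Z_1^2Z_2^2+O(|W|^5).
\end{equation}
For $\bU$ in a compact set without vacuum, the generators depend smoothly on $\bU$ and the constants are uniform.
\end{Prop}

\begin{proof}
The Galilean and scaling symmetries of \eqref{eq} reduce everything, including the last assertion, to $\bU=(1,0)$ with a larger $\K$. Let $\mathcal B$ be the linear space of functions of the form in \eqref{B}. Put $a=\bar w-w$ and $b=z-\bar z$. By \eqref{quad}, the only Taylor terms of degree at most three of an element of $\mathcal B$ are $a^2b$ and $ab^2$.

\textbf{Step 1.} By \eqref{en},
\[
G:=2(\bZ_1+\bZ_2)\wedge\be_0(\cdot|\bU)=4\rho(\bar p-p)(e-u^2/2).
\]
On $\Delta(\bU)$ we have $v\ge1$ and $|u|\le\int_1^v\cc\,dv$, so
\[
e-u^2/2\ge\iint_{1<v'<v''<v}\cc(v')\big(\cc(v')-\cc(v'')\big)\,dv'dv'' ,
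\]
with equality if $ab=0$. At vacuum $G=4\bar p^2$. Since $d\cc/dv<0$, we get $G>0$ on $\Delta(\bU)\setminus\{\bU\}$, and
\[
G=ab(a+b)+c_0(a^4+b^4)+ab\,Q(a,b)+O(|W|^5)
\]
with $c_0>0$ and a quadratic form $Q$. We shall remove the mixed terms while changing $G$ on $\Delta(\bU)$ only near $\bU$.

\textbf{Step 2.} Choose $\varphi\in C_c^\infty(-L,L)$ with $\varphi=1$ on $[-1,1]$, $|\varphi|<1$ elsewhere, and $\int_0^\infty x^k\varphi\,dx=0$ for $1\le k\le4$. It is obtained by adding low, wide, distant bumps to a standard cutoff. For small $\delta$ and $j=1,2,3$, let $\psi_j$ solve Abel's equation
\[
\int_{-\infty}^w\psi_j(\xi)(w-\xi)^\alpha d\xi=a^j\varphi(a/\delta).
\]
It is a multiple of the fractional derivative of order $\alpha+1$ of the right side, so it is smooth and supported in $\xi\ge\bar w-L\delta$. Replacing $\alpha$ by $\alpha+k$ in the integral gives a multiple of the $k$-th primitive of the right side. By the moment conditions, for $k\le2$ and $|a|\le\delta$ this is a multiple of $a^{j+k}$.

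Let $\mathbf P_j$ be the pair with generator $\psi_j(\xi)(\xi-\bar z)^{1-\alpha}/(c_\alpha(\bar w-\bar z))$. It vanishes for $a\ge L\delta$, and near $\bU$
\[
\mathbf P_j=\int_{-\infty}^w\psi_j(\xi)(w-\xi)^\alpha\,\frac{(\xi-\bar z)^{1-\alpha}(\xi-z)^\alpha}{\bar w-\bar z}\,\big(1,\lambda_2-\theta(w-\xi)\big)\,d\xi .
\]
On $z=\bar z$, the factor multiplying $\psi_j(\xi)(w-\xi)^\alpha$ and its $z$-derivative are polynomials of degree at most two in $w-\xi$. Hence $\mathbf P_j$ and $\partial_z\mathbf P_j$ are $O(|a|^j)$ there. So $\mathbf P_2,\mathbf P_3$ are relative pairs, and $\mathbf P_1$ is a relative pair plus a multiple of $\bZ_2$.

Put $a=\delta x$ and $b=\delta y$. Expanding the same factor to first order gives
\[
\delta^{-j}\mathbf P_j=(1,\bar\lambda_2)x^j\varphi(x)+\delta\mathbf P_j'(x,y)+O(\delta^2)\quad\text{in }C^\infty([-L,L]^2).
\]
Here $\mathbf P_j'$ vanishes for $x=0$, and is a homogeneous polynomial of degree $j+1$ for $|x|\le1$. Define $\mathbf Q_k$ by the reflection $u\mapsto-u$, which exchanges $a$ and $b$. As $\bar\lambda_2-\bar\lambda_1=2$,
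\[
D_{jk}:=\tfrac12\delta^{-j-k}\,\mathbf Q_k\wedge\mathbf P_j=x^jy^k\varphi(x)\varphi(y)+\delta H_{jk}(x,y)+O(\delta^2).
\]
The function $H_{jk}$ vanishes on both axes, and on $[-1,1]^2$ it is a homogeneous polynomial of degree $j+k+1$.

\textbf{Step 3.} Let $B_0=G-\delta^3\sum c_{jk}D_{jk}\in\mathcal B$, summed over $j,k\ge1$ with $j+k\in\{3,4\}$. Choose the five numbers $c_{jk}$ so that the corresponding Taylor coefficients of $B_0$ vanish. This linear system has matrix $\mathrm{Id}+O(\delta)$. Its solution satisfies $c_{jk}=1+O(\delta^2)$ for $j+k=3$, and $c_{jk}=c'_{jk}\delta+O(\delta^2)$ for $j+k=4$. Therefore
\[
\delta^{-4}B_0=\delta^{-1}xy(x+y)\big(1-\varphi(x)\varphi(y)\big)+c_0(x^4+y^4)+xy\,h(x,y)+O(\delta),
\]
where $h$ is smooth, independent of $\delta$, and zero on $[-1,1]^2$. The remainder is $O(\delta)$ in $C^4$ and has no Taylor terms of degree below four, so it is $O(\delta)(x^4+y^4)$.

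Let $0\le x,y\le L$. Where $|h|\le c_0/4$ we have $|xyh|\le c_0(x^4+y^4)/4$. On the compact set where $|h|\ge c_0/4$, the first term dominates $xyh$ for small $\delta$. Thus $B_0\ge c_0(a^4+b^4)/2$ for $(x,y)\in[0,L]^2\cup[-1,1]^2$. On the rest of $\Delta(\bU)$ we have $B_0=G>0$.

The set $\{B_0\le0\}\setminus\{\bU\}$ is therefore compact and disjoint from $\Delta(\bU)$. Take a smooth $\psi$ which is zero on $[\bar z,\bar w]$ and positive elsewhere. By \eqref{wedge}, $\be_\psi\wedge\be_{\xi\psi}$ is nonnegative, and positive outside $\Delta(\bU)$. Both pairs vanish to infinite order at $\bU$. Adding a large multiple of this determinant to $B_0$ gives \eqref{B}, with $B=c_1Z_1^4+c_2Z_2^4+O(|W|^5)$ and $c_1,c_2>0$.

\textbf{Step 4.} The absence of cubic terms in $B$ gives the first formula in \eqref{g} with real $\kappa_i$. Write $\bg_i=(g_i,h_i)$. In the variables $Z_1,Z_2$ the entropy relation gives $\partial_2(h_2-\bar\lambda_2g_2)=(\partial_1g_2+\partial_2g_2)\partial_2N$. So the cubic part of $h_2-\bar\lambda_2g_2$ is $\kappa_2(\frac43nZ_2^3+n'Z_1Z_2^2)+\mathrm{const}\cdot Z_1^3$. In
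\[
\bZ_2\wedge\bg_2=Z_2(h_2-\bar\lambda_2g_2)-Ng_2
\]
the coefficient of $Z_2^4$ is thus $n\kappa_2/3$, that of $Z_1^2Z_2^2$ is $-n\kappa_2$, and that of $Z_1^4$ is zero. The same holds with the indices exchanged. By \eqref{quad}, the quartic part of $\sum\ba_k\wedge\bb_k$ is a multiple of $Z_1^2Z_2^2$. Comparison with the quartic part of $B$ gives $\kappa_i>0$ and the second formula in \eqref{g}.
\end{proof}

\section{Shock curves and the basic estimate}

We state the next two lemmas for a $1$-shock. The reflection $(x,u)\mapsto(-x,-u)$ gives their counterparts for a $2$-shock.

Parametrize the $1$-shock curve $S(j)$ issuing from $\bU_l$ by the mass flux $j=\bar\rho_l(\bar u_l-\sigma)$, where $\sigma$ is the speed. Then $j>j_0:=\cc(\bU_l)$, and $S(j_m)=\bU_m$ for some $j_m$. The Rankine--Hugoniot relations read $[u]=j[v]$ and $[p]=-j^2[v]$. As $j$ increases, $r$ increases and $z$ decreases. With $\cc=\cc(S(j))$ and $\beta=\bar\rho_l/\rho<1$ one has
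\[
\frac{j^2}{\cc^2}=\frac{\beta(1-\beta^\gamma)}{\gamma(1-\beta)}<1 .
\]
This increases with $\beta$, so $\Lambda(j):=(\cc+j)/(\cc-j)>1$ decreases with $j$. Put
\[
\mathcal F_\psi(j)=(q_\psi-\sigma\eta_\psi)(S(j)|\bU_m).
\]

\begin{Lem}\label{hug}
There is $\psi^{(1)}\in C^3$ with positive second derivative such that, at $\bU_m$,
\begin{equation}\label{ratio}
\frac{A_2}{A_1}=\Lambda(j_m)^2=\Big(\frac{\lambda_2(\bU_m)-s_1}{s_1-\lambda_1(\bU_m)}\Big)^2,
\end{equation}
and such that the following holds for both $\psi=\psi^{(1)}$ and $\psi=\xi^2/2$: we have $\mathcal F_\psi''(j_m)<0$, and $\mathcal F_\psi(j)<0$ whenever $j\ge j_0$, $j\ne j_m$ and $S(j)\in\K$.
\end{Lem}

\begin{proof}
Use the variables $(v,u)$, with flux $\tilde f=(-u,p)$ and entropy $\tilde\eta=\eta_\psi/\rho$. Differentiating the Rankine--Hugoniot relations gives $(\tilde f'(S)+j)S'=-(S-\bU_l)$. Hence
\begin{equation}\label{F1}
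\mathcal F_\psi'=\tilde\eta(\bU_l|\bU_m)-\tilde\eta(\bU_l|S),\qquad \mathcal F_\psi''=-\nabla^2\tilde\eta(S)(S',S-\bU_l).
\end{equation}
At $S$, the forms $dz$ and $dw$ are left eigenvectors for $-\cc$ and $\cc$. On $S-\bU_l$ they take the values $[v](j+\cc)$ and $[v](j-\cc)$. So
\[
\mathcal F_\psi''=-2\rho[v]^2\Big(A_1\frac{(\cc+j)^2}{\cc-j}-A_2\frac{(\cc-j)^2}{\cc+j}\Big),
\]
which is negative when $A_2<\Lambda^3A_1$ at $S(j)$. Since $\mathcal F_\psi(j_m)=\mathcal F_\psi'(j_m)=0$, this settles the case $\psi=\xi^2/2$.

For $\psi=e^{k\xi}$, \eqref{A} shows that $A_2/A_1$ is a function of $kr$ which increases from $1$ to $\infty$. Choose $k>0$ so that \eqref{ratio} holds. For $j\le j_m$ we have $A_2/A_1\le\Lambda(j_m)^2<\Lambda(j)^3$. So the assertion holds on $[j_0,j_m+\e]$ for some $\e>0$.

The generator $\varphi=(\bar z_m-\xi)_+^4$ does not change $A_i(\bU_m)$. We have $\mathcal F_\varphi=0$ for $j\le j_m$. By \eqref{F1}, $\mathcal F_\varphi'=-\tilde\eta(\bU_l|S)\le0$, with strict inequality just to the right of $j_m$. Take $\psi^{(1)}=e^{k\xi}+K\varphi$ with $K$ large.
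\end{proof}

Our traces are weaker than those assumed in \cite{LV,Kr}. To compensate, we move the curve with a velocity which is exactly the ratio of a flux to its entropy.

\begin{Lem}\label{curve}
Suppose that $U$ has traces. There is a generator $\psi_*\in C^3$ with $\psi_*''\ge1$ such that from every point of the $x$-axis there issues a Lipschitz curve $X$ along which, for a.e.\ $t$,
\begin{gather}
(q_{\psi_*}-X'\eta_{\psi_*})(U_-|\bU_l)\ge c|U_--\bU_l|^2,\qquad m_--X'\rho_-\ge-C|U_--\bU_l|^2,\label{up}\\
(q_\psi-X'\eta_\psi)(U_+|\bU_m)\le C|U_--\bU_l|^2-c\big(|U_+-\bU_m|^2+|X'-s_1|^2\big),\label{down}
\end{gather}
for $\psi=\xi^2/2$ and $\psi=\psi^{(1)}$. The constants, including the Lipschitz constant, do not depend on the starting point.
\end{Lem}

\begin{proof}
\textbf{Step 1.} Fix $j_*$ slightly above $j_0$, and put
\[
\mathbf m=(\rho,m-j_*),\qquad\varphi_1=(\bar z_l-\xi)_+^5,\qquad\varphi_2=(\bar z_l-\xi)_+^4+(\xi-\bar w_l)_+^4 .
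\]
By \eqref{wedge}, $\be_{\varphi_1}\wedge\be_{\varphi_2}\ge0$, with strict inequality if $\rho>0$ and $z<\bar z_l$. Next,
\[
\mathbf m\wedge\be_{\varphi_2}=\int\varphi_2\,\big(\rho\theta(\xi-u)+j_*\big)\chi\,d\xi .
\]
Outside $\Delta(\bU_l)$ this is positive if $\cc\le j_*$. It is also positive there if $z\ge\bar z_l$, because $\varphi_2$ is then nondecreasing on $[z,w]$. The set $\K\cap\{\cc\ge j_*\}$ is compact and disjoint from $\Delta(\bU_l)$. So for large $K_1$, the pair $\mathbf n=\mathbf m+K_1\be_{\varphi_1}$ satisfies $\mathbf n\wedge\be_{\varphi_2}>0$ on $\K\setminus\Delta(\bU_l)$. On $\Delta(\bU_l)$ both $\be_{\varphi_1}$ and $\be_{\varphi_2}$ vanish.

By \eqref{en}, $\mathbf m\wedge\be_0(\cdot|\bU_l)=\rho(u-\bar u_l)(p-\bar p_l)+j_*\eta_0(\cdot|\bU_l)$, and $(p-\bar p_l)^2\le2\max(\cc,j_0)^2e$. Hence $\mathbf n\wedge\be_0(\cdot|\bU_l)\ge c|U-\bU_l|^2$ on $\Delta(\bU_l)$ and near $\bU_l$. By compactness, for $\psi_*=\xi^2/2+K_2\varphi_2$ with $K_2$ large,
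\begin{equation}\label{ne}
\mathbf n\wedge\be_{\psi_*}(\cdot|\bU_l)\ge c|U-\bU_l|^2\quad\text{on }\K .
\end{equation}
Let $(\zeta,\omega)=\mathbf n+\be_{\psi_*}(\cdot|\bU_l)$. Then $\zeta>0$ on $\K$ and $\dv(\zeta,\omega)(U)\le0$. The function $V=\omega/\zeta$ is continuous on $\K$, and $V(\bU_l)=\bar u_l-j_*/\bar\rho_l$.

\textbf{Step 2.} Let $\zeta_k,\omega_k$ be space-time mollifications of $\zeta(U),\omega(U)$, and solve $X_k'=(\omega_k/\zeta_k)(X_k,t)$. A subsequence converges locally uniformly to a Lipschitz curve $X$. Multiply $\dv(\zeta_k,\omega_k)\le0$ by a test function $\phi(t)\ge0$ and integrate between $X_k-y$ and $X_k$. The flux through $X_k$ is zero, so
\[
\int\phi\,(\omega_k-X_k'\zeta_k)(X_k-y,t)\,dt\ge-C_\phi\,y .
\]
Average over $0<y<\e$. The averages of $\zeta_k$ and $\omega_k$ converge strongly in $L^1_{loc}(dt)$, and $X_k'$ converges weakly. Letting $k\to\infty$ and then $\e\to0$, and arguing in the same way on the right, we obtain
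\begin{equation}\label{V}
V(U_+)\le X'\le V(U_-).
\end{equation}
The first inequality in \eqref{up} follows from \eqref{ne} and \eqref{V}. The second holds because $m-V\rho$ is bounded, and positive near $\bU_l$.

\textbf{Step 3.} The triples $(U_-,U_+,\sigma)$ which satisfy the Rankine--Hugoniot relations and $V(U_+)\le\sigma\le V(U_-)$ form a compact set. Consider such a triple with $U_-=\bU_l$. Then $j\ge j_*$, and either $U_+=S(j)$, or $U_+=\bU_l$ and $j=j_*$. The left side of \eqref{down} equals $\mathcal F_\psi(j)$ in the first case and $\mathcal F_\psi(j_0)+O(j_*-j_0)$ in the second. If $j_*$ is close to $j_0$, it is therefore negative except at $(\bU_l,\bU_m,s_1)$.

Near that triple, $U_+$ is a smooth function of $(U_-,\sigma)$, because $s_1$ is not an eigenvalue at $\bU_m$. There \eqref{down} follows from Taylor's formula and $\mathcal F_\psi''(j_m)<0$. On the remaining compact set it follows by increasing $C$ and decreasing $c$.
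\end{proof}

From now on the assumptions of Theorem \ref{T1} hold. Fix $M>M_0$ larger than all the speeds above, and such that $|q_0(\cdot|\bU)|\le(M-1)\eta_0(\cdot|\bU)$ for $\bU=\bU_l,\bU_r$. We work in the cone $|x|<R+Mt$, with $R>R_0$ to be chosen, and start the curves of Lemma \ref{curve} at $X_1(0)=-R$ and $X_2(0)=R$. By Proposition \ref{per}, the rest of any wider cone contributes $O(1/t)$ to \eqref{m2} and \eqref{m3}.

For a.e.\ $R$, the traces of $U$ on the sides of the cone are its values there. Apply the relative energy inequality for $U_l$ in triangles of height one with sides of slope $\pm M$. Proposition \ref{per} gives, uniformly in $R$,
\begin{equation}\label{side}
\int_T^\infty|U(-R-Mt,t)-\bU_l|^2dt\lesssim(1+T)^{-1},
\end{equation}
and the same holds on the right.

For large $t$ put $W=U-U^X$ in the cone and $W=0$ outside, and let $E(t)=\int|W|^2dx$. The curves $X_i$ cut the cone into at most three open \emph{pieces}. On each piece $U^X$ coincides with $\bU_l$, with $\bU_r$, or with the continuous solution $U^\flat(x/t)$ obtained from $U^R$ by continuing $\bU_m$ through the shocks. We call this function $\bU$, and regard it as defined for all $x$. Let $\mm$ be the sum of the following measures:
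\begin{itemize}
\item $\mu$ restricted to the pieces;
\item $t^{-1}|W|^2dx\,dt$ on the rarefaction fans;
\item $|W_\pm|^2dt$ on the lateral boundaries of the pieces.
\end{itemize}

\begin{Prop}\label{basic}
For suitable $R$ the curves do not meet and \eqref{m1} holds. There is $T_0$ such that for $T\ge T_0$
\begin{equation}\label{D}
\mathcal D(T):=\sup_{t\ge T}E(t)+\mm(\{t>T\})\lesssim E(T)+T^{-1}.
\end{equation}
\end{Prop}

\begin{proof}
Suppose that there is a $1$-shock. Integrate $\dv\be_{\psi_*}(U|\bU_l)\le-\mu$ between the left side of the cone and $X_1$. By \eqref{up} and \eqref{side}, $\int_0^\infty|U_{1-}-\bU_l|^2dt\le C$ with $C$ independent of $R$.

Let $y$ be the mass coordinate, so that $y_x=\rho$, $y_t=-m$ and $y(0,0)=0$. By \eqref{up}, $y(X_1(t),t)\le y(-R,0)+C$, which is negative for large $R$. Likewise $y>0$ on $X_2$. So the curves do not meet.

We do not yet know that a shock curve stays away from a fan. Therefore write $U^\flat$ as a function $\tilde U$ of its own mass coordinate and of $t$, and evaluate $\tilde U$ at $(y(x,t),t)$. Then $\tilde U=\bU_m$ on the curves $X_i$. On a side of the cone which bounds the central piece, $\tilde U$ is the corresponding end state for large $t$. The chain rule and \eqref{en} give
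\[
\dv\be_0(U|\tilde U)=-\mu-\tilde u_y\big(\rho(p-\tilde p)+\tilde\cc^2(1-\rho\tilde v)\big)\le0,
\]
because $\tilde u_y\ge0$ and $p$ is convex in $v$. Integrating over the central piece and using \eqref{down} and \eqref{side} gives \eqref{m1}. In particular $X_i-s_it=o(\sqrt t)$, so $U^X$ is defined for large $t$.

Now repeat these integrations from time $T$. In the central piece use the standard identity $\dv\be_0(U|\bU)=-\mu-\bar u_xN$, where $\bar u_x=2/((\gamma+1)t)$ in the fans. This gives \eqref{D}.
\end{proof}

In particular $E$ is bounded and $\mm$ is finite. Let $\Omega$ be a piece, and let $\be$ be a relative pair whose generator depends smoothly on $\bU$. Since $\bU$ solves \eqref{eq}, the terms produced by differentiating $\bU$ in $\be$ are $O(|\nabla\bU||W|^2)$. Hence
\begin{equation}\label{divs}
|\dv(1_\Omega\be)|\lesssim\mm,\qquad|\dv(1_\Omega\bZ_i)|\lesssim|W|\big(t^{-1}1_{\rm fans}\,dx\,dt+dt|_{\partial\Omega}\big).
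\end{equation}

\section{Proof of Theorem \ref{T1}}

By \eqref{D} it suffices to show that $\liminf_{t\to\infty}E(t)=0$. Put
\[
I(S,T)=\int_S^T\!\!\int|W|^4dx\,dt,\qquad J(S,T)=\int_S^T\!\!\int|W|^3dx\,dt\lesssim\big(T\,I(S,T)\big)^{1/2}.
\]
Let $E_f(t)$ be the integral of $|W|^2$ over the fans. Let $E_\partial(t;\ell)$ be its integral over the points within distance $\ell$ of the boundaries of the pieces. Throughout this section $\delta T\le S<T$ with $\delta>0$ fixed, and $o(\cdot)$ refers to $T\to\infty$. Since $\mm$ is finite,
\begin{equation}\label{fan}
\int_S^TE_f(t)^{1/2}\,\frac{dt}t=o(1).
\end{equation}

A boundary curve has the form $x=st+o(\sqrt t)$, where $s$ is not a characteristic speed of the adjacent states. Let $\sqrt T\ll\ell\ll T$, and multiply $\dv(1_\Omega\bg_i)$ by the truncation of $(x-st)/\ell$ to $[-2,2]$. By \eqref{g} and \eqref{divs},
\begin{equation}\label{bd}
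\int_S^TE_\partial(t;\ell)\,dt\lesssim\ell+J(S,T).
\end{equation}

\textbf{Step 1. The $L^4$ estimate.} Let $\ell=KT^{2/3}$ with $K\ge1$ fixed. Put $k(x)=(1-x/\ell)1_{(0,\ell)}(x)$ and $\phi^\ell(x)=\ell^{-1}\int_{x-\ell}^x\phi$, so that $\partial_x(k*\phi)=\phi-\phi^\ell$. Fix a piece $\Omega$ and a family $i$. Write $\bZ=(Z,\lambda Z+N)$ and $\bg=(g,h)$ for $1_\Omega\bZ_i$ and $1_\Omega\bg_i$, where $\lambda=\lambda_i(\bU)$. The truncated potential $\Psi=k*Z$ is Lipschitz, $|\Psi|\lesssim\sqrt\ell$, and
\begin{equation}\label{Psi}
\Psi_t+\lambda\Psi_x=-N+\mathcal R,\qquad\mathcal R=N^\ell+\big((\lambda Z)^\ell-\lambda Z^\ell\big)+k*\dv\bZ .
\end{equation}
We have $|\lambda_x|\lesssim t^{-1}1_{\rm fans}$, and a nontrivial fan is wider than $\ell$. So \eqref{divs} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Rb}
|\mathcal R|\lesssim\frac1\ell+\frac{\sqrt\ell}t\big(E_f^{1/2}+1_{\rm fans}\big)+W_\partial(t)\,1_{\{\dist(x,\partial\Omega(t))\le\ell\}},
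\end{equation}
where $W_\partial$ is the sum of the moduli of the boundary traces of $W$. Since $|g|\lesssim|W|^2$ and $\int_S^TW_\partial^2\,dt=o(1)$, \eqref{fan} and \eqref{bd} yield
\[
\int_S^T\!\!\int|\mathcal Rg|\lesssim T/\ell+o(\sqrt\ell)+o(1)(\ell+J)^{1/2}.
\]
By \eqref{Psi},
\[
\Psi_tg+\Psi_xh=\bZ\wedge\bg+\mathcal Rg-Z^\ell(h-\lambda g).
\]
The integral of the last term is $O(J/\sqrt\ell)$, and $\int\Psi\dv\bg=o(\sqrt\ell)$ by \eqref{divs}. By Lemma \ref{int}, the terms $\ba_k\wedge\bb_k$ in \eqref{B} have bounded integrals. Finally,
\[
(\ell+J)^{1/2}\le\sqrt\ell+J/\sqrt\ell,\qquad J/\sqrt\ell\le\e I+C_\e T/\ell .
\]
Summing over the pieces and the families and using \eqref{B}, we obtain
\begin{equation}\label{key}
c\,I(S,T)\le F(T)-F(S)+CT/\ell+o(\sqrt\ell),\qquad F(t)=\sum_{\Omega,i}\int\Psi g\,dx,
\end{equation}
with $c,C$ independent of $K$ and $\delta$. As $|F|\lesssim\sqrt\ell$, the choice $K=1$ and a dyadic summation give
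\begin{equation}\label{crit}
I(T_0,T)\lesssim T^{1/3},\qquad J(T_0,T)\lesssim T^{2/3}.
\end{equation}

By \eqref{fan}, \eqref{bd} and \eqref{crit}, there is a set $\mathcal G$ of times, of density one at infinity, along which
\begin{equation}\label{good}
\int|W|^3dx+E_f(t)+E_\partial(t;t^{3/4})\to0 .
\end{equation}

\textbf{Step 2. Localization.} Let $\Sigma_i$ be the closed interval of speeds occupied by the $i$-th wave. It is a point for a shock or a wave of zero strength. Put $d=\dist(x/t,\Sigma_i)$. By the Lax inequalities and $\lambda_1<\lambda_2$, the number $\lambda_i(U^X)-x/t$ is negative when $x/t$ is to the right of $\Sigma_i$, and positive when it is to the left. Its modulus is at least $\min(d,1/b)$ for some $b>0$. This holds for $t\ge T_0$, after increasing $T_0$, except between $s_it$ and $X_i(t)$. With the same exception, $\Gamma=t\,d\,e^{bd}$ therefore satisfies
\[
\Gamma_t+\lambda_i\Gamma_x=e^{bd}\big(d-|\lambda_i-x/t|(1+bd)\big)\le0 .
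\]
In the cone, $\Gamma$ is Lipschitz and $\dist(x,t\Sigma_i)\le\Gamma\lesssim\dist(x,t\Sigma_i)$.

Fix $L\ge1$ and put $\ell'=LT^{2/3}/2$. Multiply $\sum_\Omega\dv(1_\Omega\bg_i)$ by $\min(1,(\Gamma/\ell'-1)_+)$ and integrate up to time $T$. For large $T$ this weight vanishes on the exceptional set, and also for $t\le c\ell'$. So the divergence contributes $o(1)$. By \eqref{g}, the quadratic transport terms have a favorable sign, and the cubic ones contribute $O(J(T_0,T)/\ell')=O(1/L)$.

Let $\mathcal N_i(T;L)$ be the set of points outside the fans and within distance $LT^{2/3}$ of $T\Sigma_i$, if the $i$-th wave is a rarefaction wave. Let it be empty for a shock. Using \eqref{good}, we have proved that
\begin{equation}\label{loc}
\int_{\R\setminus\mathcal N_i(T;L)}Z_i^2(x,T)\,dx\le\frac CL+o(1),\qquad T\in\mathcal G .
\end{equation}

\textbf{Step 3. Improvement of \eqref{crit}.} Take $T\in\mathcal G$ and $S\in\mathcal G\cap[\delta T,2\delta T]$ in \eqref{key}. By \eqref{loc} at time $S$,
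\[
\|\Psi(\cdot,S)\|_\infty\lesssim(LS^{2/3})^{1/2}+(\ell/L)^{1/2}+o(\sqrt\ell)=:A .
\]
So $|F(S)|\lesssim A$. For $F(T)$ we use the sign of $N$. Let $x\in\mathcal N_i(T;T^{1/12})$. The backward line of speed $\lambda$ through $(x,T)$ is parallel to an edge of the $i$-th wave. For $S\le t\le T$ it avoids the fans and stays far from the boundaries. By \eqref{Psi}, \eqref{Rb} and \eqref{fan},
\[
\Psi(x,T)\le C(A+T/\ell)+o(\sqrt\ell).
\]
By \eqref{g} and \eqref{good}, $g=\kappa_iZ^2+o(1)$ in $L^1(\R)$ at time $T$. By \eqref{loc}, the integral of $Z^2$ outside $\mathcal N_i(T;T^{1/12})$ is $o(1)$. Since $\kappa_i>0$, it follows that $F(T)\le C(A+T/\ell)+o(\sqrt\ell)$. Thus, for $\delta\le1/4$,
\[
\limsup_{\mathcal G\ni T\to\infty}T^{-1/3}I(T/2,T)\lesssim L^{1/2}\delta^{1/3}+(K/L)^{1/2}+K^{-1}.
\]
Let $\delta\to0$, then $L\to\infty$, then $K\to\infty$. The upper limit is zero.

Consequently there are times $t\to\infty$ in $\mathcal G$ with $\int|W|^4dx=o(t^{-2/3})$. At these times \eqref{loc} gives
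\[
E(t)\lesssim\Big(Lt^{2/3}\int|W|^4dx\Big)^{1/2}+\frac1L+o(1)=\frac1L+o(1).
\]
As $L$ is arbitrary, $\liminf E=0$. This proves Theorem \ref{T1}.\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1. Proof of \eqref{m3}.} Denote the three pieces by $\Omega_l,\Omega_m,\Omega_r$. In $\Omega_l$ multiply $\dv\be_{\psi_*}(U|\bU_l)\le0$ by $(\lambda_1(\bU_l)t-x)^2$. This weight is comparable to $t^2$, and it does not increase along either characteristic direction of $\bU_l$. By \eqref{quad}, \eqref{up} and \eqref{side},
\begin{equation}\label{wl}
T^2\int_{\Omega_l(T)}|W|^2dx+\int_{T_0}^Tt^2|U_{1-}-\bU_l|^2dt\lesssim T+\int_{T_0}^T\!\!\int t|W|^3dx\,dt .
\end{equation}
The same holds in $\Omega_r$.

In $\Omega_m$ write $\lambda_i=\lambda_i(\bU_m)$, so that $\lambda_1<s_1<s_2<\lambda_2$. Let $\psi^{(2)}$ be the counterpart of $\psi^{(1)}$ for the $2$-shock. There are unique quadratic forms $a_1(x,t),a_2(x,t)$ for which the generator $\psi=a_1\psi^{(1)}+a_2\psi^{(2)}$ has
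\[
A_1(\bU_m)=(x-\lambda_1t)^2,\qquad A_2(\bU_m)=(\lambda_2t-x)^2 .
\]
The ratio $A_2/A_1$ decreases strictly with $x/t$. So by \eqref{ratio}, $a_1,a_2\ge0$ for $s_1t\le x\le s_2t$, and on $x=s_it$ the generator $\psi$ is a positive multiple of $t^2\psi^{(i)}$.

Since $X_i=s_it+o(t)$, for large $t$ the generator $\psi$ is convex throughout $\Omega_m$ on the relevant bounded range of $\xi$, with $\psi''$ comparable to $t^2$. For the same reason \eqref{down} holds on $X_1$ for $t^{-2}\psi$, the error $o(1)|U_+-\bU_m|^2$ being absorbed. The same applies to $X_2$. Finally $(\partial_t+\lambda_i\partial_x)A_i=0$, so \eqref{quad} gives $\dv\be_\psi(U|\bU_m)\le Ct|W|^3$. Integrating over $\Omega_m$ and using \eqref{wl}, we get
\begin{equation}\label{wm}
T^2E(T)+\sum_i\int_{T_0}^Tt^2|X_i'-s_i|^2dt\lesssim T+\int_{T_0}^T\!\!\int t|W|^3dx\,dt .
\end{equation}

On the time interval $(S,2S)$, \eqref{divs} gives $\|1_\Omega\bZ_i\|\lesssim(S\mathcal D(S))^{1/2}$, and $\|1_\Omega\be\|\lesssim\mathcal D(S)$ for relative pairs. By Lemma \ref{int} and \eqref{B}, $I(S,2S)\lesssim S^{1/2}\mathcal D(S)^{3/2}$. Since $\mathcal D$ is bounded,
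\[
J(S,2S)\lesssim\big(S\,\mathcal D(S)\,I(S,2S)\big)^{1/2}\lesssim S^{3/4}\mathcal D(S).
\]
Put $H(T)=1+\sup_{T_0\le t\le T}tE(t)$. By \eqref{D} and a dyadic summation, the last term of \eqref{wm} is $O(T^{3/4}H(T))$. So $TE(T)\lesssim1+T^{-1/4}H(T)$, and $H$ is bounded. This proves \eqref{m3}. Returning to \eqref{wm}, we also obtain
\begin{equation}\label{sp}
\int_T^{2T}|X_i'-s_i|\,dt\lesssim1 .
\end{equation}

\textbf{Step 2. Proof of \eqref{m4}.} Let $\Phi$ be the Lipschitz potential with $\Phi_x=U$, $\Phi_t=-f(U)$ and $\Phi(0,0)=0$. Put $P_m=P_l+d_1(\bU_l-\bU_m)$, and
\[
\Theta_k=\Phi-x\bU_k+tf(\bU_k)-P_k\quad\text{in }\Omega_k,\qquad k=l,m,r .
\]
In the far field the expressions defining $\Theta_l,\Theta_r$ are periodic in $x$. By \eqref{P} and Proposition \ref{per}, their means and their oscillations are $O(1/t)$. So they are $O(1/t)$ on the sides of the cone. With $Y_i=X_i-s_it-d_i$, the Rankine--Hugoniot relations for $U^R$ give
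\begin{equation}\label{jump}
\Theta_m-\Theta_l=Y_1(\bU_l-\bU_m)\ \text{ on }X_1,\qquad\Theta_m-\Theta_r=Y_2(\bU_r-\bU_m)\ \text{ on }X_2 .
\end{equation}
Since $\partial_x\Theta_k=W$, \eqref{m3} shows that each $\Theta_k$ has bounded oscillation in $x$. The vectors in \eqref{jump} are parallel to $(1,s_1)$ and $(1,s_2)$, hence independent. Therefore $Y_1,Y_2$ and all $\Theta_k$ are bounded.

In $\Omega_k$, the functions $\vartheta_i=|l_i(\bU_k)\cdot\Theta_k|$ satisfy
\begin{equation}\label{th}
\partial_t\vartheta_i+\lambda_i(\bU_k)\partial_x\vartheta_i\le N .
\end{equation}
We integrate this over $\Omega_k$ up to time $T$. By \eqref{m3} and \eqref{sp}, three contributions are $O(\log T)$: the integral of $N$, the flux through the sides of the cone, and the error made by replacing $X_i'$ with $s_i$ in the fluxes through the shocks. In $\Omega_l$ both speeds exceed $s_1$, so
\begin{equation}\label{thl}
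\int_{\Omega_l(T)}|\Theta_l|\,dx+\int_{T_0}^T|\Theta_l(X_1(t),t)|\,dt\lesssim\log T ,
\end{equation}
and likewise in $\Omega_r$. In $\Omega_m$ add the two inequalities \eqref{th}. For a vector $\Theta=Y(1,s)$ with $\lambda_1<s<\lambda_2$, we have $\vartheta_1=|Y|(\lambda_2-s)$ and $\vartheta_2=|Y|(s-\lambda_1)$. Hence
\[
(\lambda_1-s)\vartheta_1+(\lambda_2-s)\vartheta_2=0 .
\]
By \eqref{jump}, the total fluxes through the two shocks are therefore $O(|\Theta_l|)$ and $O(|\Theta_r|)$. So \eqref{thl} gives $\int_{\Omega_m(T)}|\Theta_m|\,dx\lesssim\log T$. On each $\Omega_k(t)$,
\[
\|\Theta_k\|_\infty\lesssim\|\Theta_k\|_{L^1}^{1/3}\|W\|_{L^2}^{2/3}+t^{-1}\|\Theta_k\|_{L^1}\lesssim(t^{-1}\log t)^{1/3}.
\]
With \eqref{jump}, this is the pointwise bound in \eqref{m4}.

For the mean bound, multiply \eqref{th} for $k=m$ and $i=1$ by a cutoff function of $x/t$ which is $1$ near $s_1$ and $0$ near $s_2$. Integration over $T<t<2T$ gives $\int_T^{2T}\vartheta_1(X_1(t),t)\,dt\lesssim\log T$. By \eqref{jump} and \eqref{thl}, $\int_T^{2T}|Y_1|\,dt\lesssim\log T$. The argument for $Y_2$ is symmetric.
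\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
There are two pieces, with background states $\bU_l$ and $\bU_r$. Define $\Theta_l,\Theta_r$ as above. They are $O(1/t)$ on the sides of the cone, and hence $O(\sqrt t)$ everywhere. By Theorem \ref{T1},
\[
\int_{T_0}^T\!\!\int N\,dx\,dt=o(T),\qquad\int_0^T|X_1'-s_1|\,dt=o(\sqrt T).
\]
So the three contributions listed after \eqref{th} are now $o(T)$. Use \eqref{th} for both families on the left, and for the first family on the right, where $\lambda_1(\bU_r)<s_1$. This gives
\[
\int_{T_0}^T\big(|\Theta_l|+|l_1(\bU_r)\cdot\Theta_r|\big)(X_1(t),t)\,dt=o(T).
\]
By the definition of $d_1$, on $X_1$ we have
\[
l_1(\bU_r)\cdot(\Theta_r-\Theta_l)=(X_1-s_1t-d_1)(\bar\rho_l-\bar\rho_r)\big(s_1-\lambda_2(\bU_r)\big).
\]
The last two factors are nonzero, and the theorem follows.
\end{proof}

\appendix

\section{Decay of periodic solutions}

\begin{proof}[Proof of Proposition \ref{per}]
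Here let $W=U-\bU$ and $E(t)=\av{\eta_0(U|\bU)}$. This function is nonincreasing, and the mass of $\mu$ per period after time $T$ is $O(E(T))$. By the theorem of Chen and Frid \cite{CF1}, $E(t)\to0$. Indeed, $U(kx,kt)$ converges weakly to $\bU$ as $k\to\infty$ by periodicity, and strongly by the compactness theorem of \cite{LPT,LPS}.

Apply Lemma \ref{int} on $(T,T')$ to each term of \eqref{B}. As $\av{Z_i}=0$,
\[
\int_T^{T'}\Big(\av B+\av N\av{g_1+g_2}-\sum_k\av{\ba_k}\wedge\av{\bb_k}\Big)dt\lesssim E(T)^{3/2}.
\]
By \eqref{N}, \eqref{quad} and \eqref{g}, up to errors $O(E\av{|W|^3})$,
\begin{align*}
\sum_k\av{\ba_k}\wedge\av{\bb_k}&=n(\kappa_1+\kappa_2)\av{Z_1^2}\av{Z_2^2},\\
\av N\av{g_1+g_2}&\ge n(\kappa_1+\kappa_2)\av{Z_1^2}\av{Z_2^2}+n'\av{Z_1Z_2}\av{g_1+g_2}.
\end{align*}
Let $\phi$ be the primitive of $Z_1$ with mean zero. Then $|\av{\phi Z_2}|\lesssim E$ and
\[
\frac d{dt}\av{\phi Z_2}=(\bar\lambda_2-\bar\lambda_1)\av{Z_1Z_2}+O(\av{|W|^3}).
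\]
The supremum and the total variation of $\av{g_1+g_2}$ on $(T,\infty)$ are $O(E(T))$. An integration by parts in time now gives
\[
\int_T^{T'}\av{|W|^4}\,dt\lesssim E(T)^{3/2}+\int_T^{T'}E\av{|W|^3}\,dt .
\]
Since $E\av{|W|^3}\lesssim E^{1/2}\av{|W|^4}$, the last term is absorbed for large $T$. Hence $Y(T):=\int_T^\infty E^2dt\lesssim E(T)^{3/2}$, that is, $Y'\le-cY^{4/3}$. So $TE(2T)^2\le Y(T)\lesssim T^{-3}$.
\end{proof}

\section{Existence of traces}

\begin{proof}[Proof of Proposition \ref{tr}]
The assumption means that $0\le\alpha\le1$. In this proof $\ba_k,\bb_k$ are the pairs generated by $\cos k\xi$ and $\sin k\xi$, and $[\cdot]$ is the difference of the values at two states $U,U'$. With $\nu=\alpha+\frac12$, and up to a constant factor which we omit,
\[
\hat\chi(k):=\int e^{ik\xi}\chi\,d\xi=e^{iku}(r/k)^\nu J_\nu(kr).
\]
Hence $|\ba_k|+|\bb_k|\lesssim(1+k)^{-\alpha-1}$ on $\K$. For $-\frac12<s<\alpha$, the function
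\[
H(U,U')=\int_0^\infty k^{2s+1}[\ba_k]\wedge[\bb_k]\,dk
\]
is therefore continuous on $\K\times\K$.

\textbf{Step 1.} We show that, for suitable $s$, $H>0$ whenever $U\ne U'$. Put $d=u-u'$ and $G_s(d)=\int_0^\infty k^{2s}|[\hat\chi]|^2dk$. From \eqref{pair},
\[
[\ba_k]\wedge[\bb_k]=-\frac\theta2\,\partial_k|[\hat\chi]|^2-\frac{(1-\theta)d}{2k}\,\partial_d|[\hat\chi]|^2,
\]
so that
\begin{equation}\label{H}
H=\tfrac\theta2\big((2s+1)G_s-2\alpha\,d\,G_s'\big).
\end{equation}
If $\alpha=0$, take $s=-1/4$. Let $0<\alpha\le1$. By symmetry and scaling we may assume $r=1\ge r'$ and $d\ge0$. The cases $d=0$ and $r'=0$ are clear.

For $0<s\le\alpha$, $G_s$ is a squared $\dot H^s$ distance. If $d\ge1+r'$ the supports are disjoint. The cross term in $G_s$ is then a nonnegative multiple of $\iint\chi(\xi)\chi'(\xi')|\xi-\xi'|^{-1-2s}$, where $\chi'$ belongs to $U'$. So $G_s'\le0$ and $H>0$ in this range, and $G_\alpha(2)\ge c>0$ uniformly in $r'$.

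Write $G=G_\alpha$. The classical integrals of $J_\nu(k)J_\nu(kr')/k$ and $J_\nu(k)J_\nu(kr')\sin kd$ \cite[\S\S13.42, 13.46]{Wa} give
\[
G(0)=\int_{r'}^1y^{2\alpha}dy,\qquad
G'(d)=\begin{cases}0,&0<d<1-r',\\ (r')^\alpha P_\alpha\Big(\dfrac{1+r'^2-d^2}{2r'}\Big),&1-r'<d<1+r'.\end{cases}
\]
The function $G$ is absolutely continuous, since $G'$ is the sine transform of an $L^2$ function. The Legendre function $P_\alpha(x)={}_2F_1(-\alpha,\alpha+1;1;\frac{1-x}2)$ increases on $(-1,1]$ to the value $1$, because the nonconstant coefficients of its series are nonpositive. So $G'\le(r')^\alpha$, and $G'$ decreases on the second interval. Also $G(0)\ge(1-r')(r')^\alpha$ by Jensen's inequality. It follows that $dG'\le G$ for a.e.\ $d>0$. Thus $G(d)/d$ is nonincreasing, and $G(d)\gtrsim d$ for $d\le2$.

Now let $s=\alpha-\kappa$ with $\kappa\to0+$. The following estimates are uniform in $r'$ and $0<d\le2$. The frequencies $k>1/(\e d)$ contribute $O(\e d)$ to $G$. So $G_s\ge(\e d)^{2\kappa}(G-C\e d)$ for each $\e>0$, and hence
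\begin{equation}\label{lo}
G_s(d)\ge(1-o(1))\,d^{2\kappa}G(d).
\end{equation}
On the other hand, $G_s'$ is the Riesz potential of the odd function $G'$:
\[
G_s'(d)=\frac{d^{2\kappa}}{2\Gamma(2\kappa)\cos\pi\kappa}\int_0^\infty\big(|1-y|^{2\kappa-1}-(1+y)^{2\kappa-1}\big)G'(yd)\,dy .
\]
Apart from the factor $d^{2\kappa}$, the kernel is positive, its mass tends to $1$, and it concentrates at $y=1$. For $y<1-\e$ use $G'\le1\lesssim G(d)/d$. For $y\ge1-\e$ use
\[
G'(yd)\le\frac{G((1-\e)d)}{(1-\e)d},\qquad\sqrt{G((1-\e)d)}\le\sqrt{G(d)}+\sqrt{\e d}.
\]
The last bound is the triangle inequality, together with $G(d)\le d$ in the case $r'=1$. We obtain $dG_s'\le(1+o(1))d^{2\kappa}G$. By \eqref{H} and \eqref{lo}, $H>0$ for small $\kappa$.

\textbf{Step 2.} We treat the right trace, in the variables $t$ and $y=x-X(t)>0$, locally in $t>0$. For a weak entropy pair $\ba=(a,a')$ put $\mathcal J_a=a'-X'a$. Then $\partial_ta+\partial_y\mathcal J_a=\nu_a$ is a finite measure. So $\mathcal J_a$ has a bounded weak trace $F_a(t)$ at $y=0$, and
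\begin{equation}\label{wt}
\partial_t\int_0^ya\,dy'=F_a-\mathcal J_a(y,\cdot)+\nu_a((0,y)\times\cdot).
\end{equation}
The total variation of the last term tends to $0$ with $y$.

Fix $L,R>0$, and let $[\cdot]$ now be the increment from $t$ to $t+L\e$ at fixed $y$. Put $A=\int_0^y[a]\,dy'$ for $y<2R\e$. Then $A=O(\e)$. By \eqref{wt}, $|A|\le CL\e\|\ba\|_\infty$ up to an error $o(\e)$ in $L^1(dt)$, and $A_t=-[\mathcal J_a]$ up to a measure in $t$ of mass $o(1)$.

Let $\phi(t)\ge0$ be a test function, and let $\omega\ge0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a second pair $\bb$, multiply the equation for $[b]$ by $\phi(t)\omega(y/(R\e))A$. This is justified by mollification, as in Lemma \ref{int}, and there is no boundary term because $|A|\lesssim y$. Since $[X']\to0$ in $L^1$, we get
\[
\frac1\e\iint\phi\,\omega\,[\ba]\wedge[\bb]\le\frac{CL\|\ba\|_\infty}{R\e}\iint_{y<2R\e}\phi\,|[\bb]|+o(1)\qquad(\e\to0).
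\]
Take $\ba=\ba_k$ and $\bb=\bb_k$, and integrate against $k^{2s+1}dk$ using dominated convergence. The function $\int k^{2s+1}\|\ba_k\|_\infty|[\bb_k]|\,dk$ is continuous on $\K\times\K$ and vanishes on the diagonal. By Step 1 it is at most $\delta+C_\delta H$ for every $\delta>0$. So the nondecreasing function
\[
h(R)=\limsup_{\e\to0}\frac1\e\iint_{y<R\e}\phi\,H
\]
satisfies both $h(R)\le CL$ and $h(R)\le CL(\delta+C_\delta h(2R)/R)$. Letting $R\to\infty$ and then $\delta\to0$ gives $h=0$. Hence, for every $L$,
\[
U(\e y,t+L\e)-U(\e y,t)\to0\quad\text{in }L^1((0,1)\times(t_1,t_2)).
\]

In this norm, $\mathcal J_a(\e y,t)$ therefore differs by $o(1)$ from its time average over $(t,t+L_0\e)$. By \eqref{wt}, that average differs from $F_a(t)$ by $O(1/L_0)+o(1)$. As $L_0$ is arbitrary, $\mathcal J_a(\e y,t)\to F_a(t)$ strongly.

For fixed $\sigma$, the functions $q_\psi-\sigma\eta_\psi$ with $\psi=1,\xi,\xi^2,\dots$ separate the points of $\K$. Indeed, they are the moments of $(\theta\xi+(1-\theta)u-\sigma)\chi$, whose support is $[z,w]$, or is empty at vacuum. So every Young measure of $U(\e y,t)$ is a Dirac mass at a point $U_+(t)$ determined by $X'(t)$ and the numbers $F_a(t)$. This is the required strong convergence.
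\end{proof}

\end{document}
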